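\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proof}{\noindent\textbf{Proof:\ }}
\newcommand{\pbox}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Rot}{\mathsf{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Planar sampling bounds that are uniform in the Hermite window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study how the $L^p$ sampling constant of the short-time Fourier transform on a relatively dense set depends on the order $n$ of the Hermite window. For $2<p<4$ we bound it by a constant independent of $n$, assuming only that the set is measurable. No such bound exists for $p<2$ or $p>4$, so the range is optimal up to its endpoints. For every $1\le p<\infty$ the growth in $n$ is at most polynomial, and at the two endpoints it is slower than any power.
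\end{abstract}

\section{Introduction}

Let $V_{h_n}$ be the short-time Fourier transform whose window is the $n$-th Hermite function. We ask how well $V_{h_n}f$ is controlled by its values on a subset of the plane when $n$ is large.

Call a measurable set $\Omega\subset\C$ \emph{$(\gamma,R)$-dense} if $|\Omega\cap\D(z,R)|\ge\gamma|\D(z,R)|$ for every disc $\D(z,R)$ of radius $R$. The \emph{sampling constant} $C_p(n,\gamma,R)$ is the smallest number such that
$$
\|V_{h_n}f\|_{L^p(\C)}\le C_p(n,\gamma,R)\,\|V_{h_n}f\|_{L^p(\Omega)}
$$
for all such $\Omega$ and all $f$ in the modulation space $M^p(\R)$.

The model for such inequalities is the Logvinenko--Sereda theorem on band-limited functions, made sharp by Kovrijkine \cite{Kov}. The case $n=0$ goes back to Janson, Peetre and Rochberg \cite{JPR} and Ortega-Cerd\`a \cite{OC}. For general $n$, Jaming and Speckbacher \cite{JS} proved a bound $\eta\,(C/\gamma)^{\sigma}$ in which $\sigma$ has order $n^2\ln n$ for fixed $R$.

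The range of $V_{h_n}$ is the $n$-th eigenspace of the Landau operator. The spectral inequality of Pfeiffer and T\"aufer \cite{PT}, extended to higher dimensions in \cite{OT}, therefore gives $\sigma=C(1+R\sqrt n+R^2)$ when $p=2$. Their inequality concerns all Landau levels up to the $n$-th at once, and the resulting constant is exponential in $\sqrt n$. The Euclidean analogue of a single level is a spectrum in a thin annulus. In that setting Green and Kleinhenz \cite{GK} obtain bounds uniform in the frequency, for uniformly continuous weights that satisfy an additional geometric condition.

Our main result removes the dependence on $n$ altogether.

\begin{theorem}\label{thm:main}
Let $2<p<4$. There is $A=A(p)$ such that, for all $n\ge0$, $0<\gamma\le1$ and $R>0$,
$$
C_p(n,\gamma,R)\le\exp\Big[\Big(\frac{2+R}{\gamma}\Big)^{A}\Big].
$$
\end{theorem}

A more explicit form is Theorem~\ref{thm:precise}. The second result shows that the restriction on $p$ belongs to the problem.

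\begin{theorem}\label{thm:other}
Let $0<\gamma<1$, $R>0$ and $1\le p<\infty$.
\begin{enumerate}
\item[(i)] If $p>4$, then $C_p(n,\gamma,R)\ge c\,n^{1/4-1/p}$ with $c=c(p,\gamma,R)>0$.
\item[(ii)] If $p<2$, then $C_p(n,\gamma,R)\to\infty$ as $n\to\infty$.
\item[(iii)] Let $d$ be the distance from $1/p$ to $[1/4,1/2]$. For every $\varepsilon>0$ we have $C_p(n,\gamma,R)\le C(p,\gamma,R,\varepsilon)(n+1)^{3d+\varepsilon}$.
\end{enumerate}
\end{theorem}

We do not decide whether the constant is bounded in $n$ at $p=2$ and $p=4$. There we only prove the bound $O(n^\varepsilon)$. Also, for fixed $n$ and $\gamma\to0$, the bound of \cite{JS} is smaller than that of Theorem~\ref{thm:main}.

The proof of Theorem~\ref{thm:main} rests on a dichotomy. The transform is a superposition of wave packets that live on annuli of radius about $\sqrt n$. Group the annuli through a given point into clusters with nearby centres.
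\begin{itemize}
\item Clusters that carry a small share of the local mass cannot make $|V_{h_n}f|^2$ deviate much from its local average. This uses the $L^4$ orthogonality of Fefferman and C\'ordoba \cite{Fe73,Co}, organized by scales and levels in the spirit of the high-low method \cite{GMW}, and a velocity averaging estimate as in \cite{GLPS}.
\item Clusters that carry a large share inherit the smallness of $V_{h_n}f$ on $\Omega$, through Jensen's inequality on circles. This use of harmonic measure is classical in the Logvinenko--Sereda theorem \cite{HJ}.
\end{itemize}
For $p<2$ we adapt Fefferman's Kakeya counterexample \cite{Fe71}, with the configuration of lines used by Keich \cite{Ke}.

Section 2 collects the tools. Section 3 compares the spectrogram with its local averages. Theorem~\ref{thm:main} is proved in Section 4, and Theorem~\ref{thm:other} in Section 5.

\section{Preliminaries and Notation}

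Constants in $\lesssim$ and $\approx$ may depend on $p$, but not on $n$, $f$, $\gamma$, $R$ unless indicated. We write $M$ for the Hardy--Littlewood maximal operator, and
$$
\lambda=\sqrt{n+1},\qquad \phi_s(z)=(\pi s)^{-1}e^{-|z|^2/s},\qquad \Rot_{v,\theta}z=v+e^{i\theta}(z-v).
$$
The index $k$ takes the values $n$ and $n+1$. Schwartz functions are dense in $M^p(\R)$, so all signals are assumed to be Schwartz.

\subsection{Time-Frequency Shifts and Hermite Windows}

For the standard facts below see \cite{Fo,Th}. Let $a=\sqrt\pi\,t+\frac1{2\sqrt\pi}\frac d{dt}$, and fix the signs of the Hermite functions by $a^*h_j=\sqrt{j+1}\,h_{j+1}$. Put
$$
S_z=e^{za^*-\bar za},\qquad T_jg(z)=\br{g,S_zh_j},\qquad U[g]=|T_ng|^2+|T_{n+1}g|^2 .
$$
Then $|V_{h_j}g(z)|=|T_jg(\sqrt\pi z)|$. The dilation only changes $R$ by a fixed factor, so we work with $T_n$ throughout.

We have $S_zS_w=e^{(z\bar w-\bar zw)/2}S_{z+w}$, hence $|T_j(S_wg)(z)|=|T_jg(z-w)|$. Moreover $\lambda T_{n+1}g=(\partial_{\bar z}-z/2)T_ng$ and
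\begin{equation}\label{eq:packet}
T_j(S_wh_0)(z)=e^{(\bar zw-z\bar w)/2}e^{-|z-w|^2/2}\frac{(w-z)^j}{\sqrt{j!}},\qquad \br{S_zh_j,h_j}=\ell_j(|z|^2),
\end{equation}
where $\ell_j(x)=L_j(x)e^{-x/2}$ is the Laguerre function. Moyal's identity gives
\begin{equation}\label{eq:FT}
\int\br{g,S_zh}\overline{\br{g',S_zh}}\,e^{\xi\bar z-\bar\xi z}dz=\pi\br{S_\xi g,g'}\overline{\br{S_\xi h,h}} .
\end{equation}
Taking Fourier transforms, one deduces
\begin{equation}\label{eq:conv}
\int|\br{g,S_yh}|^2e^{-|z-y|^2}dy=\int|T_0g(w)|^2|T_0h(w-z)|^2dw .
\end{equation}
Finally, by \eqref{eq:packet} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:synth}
g=\int b(w)S_wh_j\,dw\quad\Longrightarrow\quad |T_0g|^2\lesssim_j|b|^2*e^{-|\cdot|^2/4}.
\end{equation}

\subsection{Laguerre Functions and a Bilinear Estimate}

We use $|\ell_j|\le1$ and the Askey--Wainger bounds \cite[Lemma 1.5.3]{Th}: with $\kappa=4j+2$,
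\begin{equation}\label{eq:AW}
|\ell_j(x)|\lesssim\begin{cases}(\kappa x)^{-1/4},&0<x\le\kappa/2,\\ \kappa^{-1/4}(\kappa^{1/3}+|\kappa-x|)^{-1/4},&\kappa/2\le x\le3\kappa/2,\\ e^{-cx},&x\ge3\kappa/2.\end{cases}
\end{equation}
The peak near $x=\kappa$ cancels in $\ell_n+\ell_{n+1}$. This is the reason for using two windows in $U$.

\begin{lemma}\label{lem:bil}
Let $G_k=T_kg\,\overline{T_kg'}$. Then
\begin{multline*}
\|\nabla(G_n+G_{n+1})\|_2^2+\sum_k\big(\lambda^{-2}\|\nabla G_k\|_2^2+\|G_k\|_2^2\big)\\
\lesssim\frac1\lambda\iint(1+|w-w'|)\,|T_0g(w)|^2|T_0g'(w')|^2dw\,dw'.
\end{multline*}
\end{lemma}

\proof By \eqref{eq:AW}, $\ell_k(|\xi|^2)^2\lesssim(\lambda|\xi|)^{-1}$ unless $\lambda\le|\xi|\le3\lambda$. We show that $\ell_n+\ell_{n+1}$ satisfies this bound for all $\xi$.

By the Laguerre recurrences, $y=\ell_n-\ell_{n+1}$ satisfies $2y'=\ell_n+\ell_{n+1}$ and $y''=(1/4-\lambda^2/x)y$. The function $y'^2+(\lambda^2/x-1/4)y^2$ is therefore decreasing, and it is $O(\lambda^{-2})$ at $x=\lambda^2$. Hence $y'^2\lesssim\lambda^{-2}$ on $[\lambda^2,4\lambda^2]$. On $[4\lambda^2,\infty)$ the function $yy'$ increases to $0$, so $y'^2$ decreases. This proves the bound.

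By \eqref{eq:FT} and Plancherel's theorem, the left side of the lemma is now at most
$$
\frac C\lambda\int(|\xi|+|\xi|^{-1})\,|\br{S_\xi g,g'}|^2d\xi .
$$
For $|\xi|\le1$ use $|\br{S_\xi g,g'}|\le\|g\|_2\|g'\|_2$. For the rest, integrate \eqref{eq:conv}, with $h=g'$, against $1+|z|$. \pbox

\subsection{Localization in Phase Space}

Let $N_v=(a-v)^*(a-v)$, which has the eigenfunctions $S_vh_j$ with eigenvalues $j$. For $\zeta=\tau+i\theta$ with $\tau\ge0$,
\begin{equation}\label{eq:rot}
|T_k(e^{-\zeta N_v}f)(z)|=|T_k(e^{-\tau N_v}f)(\Rot_{v,\theta}z)|,\qquad T_kf(z)=e^{\tau k}\,T_k(e^{-\tau N_z}f)(z).
\end{equation}
For $\tau>0$ put $\alpha=\frac12\coth(\zeta/2)$. Mehler's formula $e^{-\zeta N_0}=\frac{1}{\pi(1-e^{-\zeta})}\int e^{-\alpha|h|^2}S_h\,dh$ gives
\begin{equation}\label{eq:mehler}
T_k(e^{-\zeta N_v}f)(z)=\frac1{\pi(1-e^{-\zeta})}\int e^{-\alpha|h|^2+v\bar h-\bar vh+(h\bar z-\bar hz)/2}\,T_kf(z-h)\,dh .
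\end{equation}
By Plancherel's theorem in $v$,
\begin{equation}\label{eq:heat}
\int U[e^{-\zeta N_v}f](z)\,dv=\frac{\pi}{1-e^{-2\tau}}\,(U[f]*\phi_{s(\zeta)})(z),\qquad s(\zeta)=\frac{\cosh\tau-\cos\theta}{\sinh\tau}.
\end{equation}
From \eqref{eq:rot} and \eqref{eq:mehler} with $\zeta=\lambda^{-2}$ and $v=z$ we also get
\begin{equation}\label{eq:bern}
|T_kf|\lesssim|T_kf|*\phi_s\qquad\text{for some }s\approx\lambda^{-2}.
\end{equation}
A scale $r\in[1,\lambda]$ will always be paired with $\tau=\ln(1+r^{-2})$, so that $r^{-2}/2\le\tau\le r^{-2}$. Testing on the eigenfunctions shows that
\begin{equation}\label{eq:loc}
e^{-\tau N_v}f=\frac{e^\tau}\pi\int e^{-|w-v|^2/r^2}\,T_0f(w)\,S_wh_0\,dw .
\end{equation}

\subsection{A Remez-Type Lemma}

\begin{lemma}\label{lem:remez}
Let $K,D\ge1$ and $0<\vartheta\le1$, and let $d\ge C_K(D/\vartheta)^2$ be an integer. Suppose that $\Phi$ is entire on $\C^2$, that $|\Phi(x)|\le e^{K|x|^2}$, and that $|\Phi|\le d^{-d}$ on a subset of the real unit disc of measure at least $\vartheta$. Then $|\Phi(x)|\le5\cdot2^{-d}$ for all $x\in\C^2$ with $|x|\le D$.
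\end{lemma}

\proof Let $P$ be the Taylor polynomial of $\Phi$ of degree $d-1$. Cauchy's estimates on complex lines give $|\Phi-P|\le2(2eK|x|^2/d)^{d/2}$ for $|x|\le D$. Thus $|P|\le3(2eK/d)^{d/2}$ on the given set.

By the Remez inequality of \cite{BG}, passing from this set to the real unit disc increases the supremum of $|P|$ by a factor at most $(C/\vartheta)^d$. By the Bernstein--Walsh inequality, passing on to $\{|x|\le D\}$ costs at most $(CD)^d$. The claim follows for large $C_K$. \pbox

\section{Comparison with Local Averages}

In Sections 3 and 4 we fix $q=p/2\in(1,2)$ and $f\ne0$, and write
$$
F=T_nf,\qquad \varrho=U[f],\qquad d\nu(w)=\lambda^{-1}|T_0f(w)|^2dw .
$$

\subsection{Local Masses}

A \emph{triple} is a point $(r,v,z)\in[1,\lambda]\times\C\times\C$. Triples carry the measure $d\mm=r^{-3}dr\,dv\,dz$. Put
$$
s_w(z)=\frac{|z-w|^2-n}{\lambda},\qquad \br w_z=1+|s_w(z)|+\frac{|w-v|}r,
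$$
$$
m(z)=\int(1+|s_w(z)|)^{-3}d\nu(w),\qquad m_j(r,v,z)=\int\br w_z^{-j}d\nu(w).
$$
Roughly, $m(z)$ is the mass of the annuli through $z$, and $m_j$ is the mass of those centred within distance $r$ of $v$. The \emph{energy} is the measure $d\ee=W r^{-2}|\nabla_zu|^2d\mm$, where
$$
u(r,v,z)=U[e^{-\tau N_v}f](z),\qquad W=1+\frac{(|z-v|-\lambda)^2}{r^2}.
$$
With $\beta(z)=1+|z-v|/\lambda$, the following relations hold for all $w$:
\begin{gather}
1+|s_w(y)|\lesssim(1+|y-z|)^2(1+|s_w(z)|),\qquad W^{1/2}+\beta(z)\lesssim\br w_z,\label{eq:slow}\\
\lambda\big(s_w(y)-s_w(z)\big)=|y-v|^2-|z-v|^2-2\Re\big((y-z)\overline{(w-v)}\big).\label{eq:diff}
\end{gather}
In particular $m(y)\lesssim(1+|y-z|)^6m(z)$. By \eqref{eq:packet} and Stirling's formula,
\begin{equation}\label{eq:tube}
\lambda^{-1}\mathbf 1_{\{||z-w|-\lambda|\le1\}}\lesssim U[S_wh_0](z)\lesssim_j\lambda^{-1}(1+|s_w(z)|)^{-j}\qquad\text{for every }j.
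\end{equation}
Since $1+|s_w(z)|\gtrsim1+||z-w|-\lambda|$, this and \eqref{eq:conv} give
\begin{equation}\label{eq:mrho}
(\varrho*\phi_1)(z)\lesssim\int(1+|s_w(z)|)^{-4}d\nu(w)\le m(z),\qquad m\lesssim\varrho*\phi_1*(1+|\cdot|)^{-3}.
\end{equation}
Hence $\bar\varrho=\varrho*\mathbf 1_{\D(0,1)}$ satisfies $\bar\varrho\lesssim m$ and $\|m\|_q\lesssim\|\bar\varrho\|_q<\infty$. It follows that
\begin{equation}\label{eq:mq}
\int m^q\lesssim\int\bar\varrho\,m^{q-1}\lesssim\int\varrho\,m^{q-1}.
\end{equation}

\subsection{The Energy Estimate}

For fixed $r$ and $v$, consider the boxes
$$
B(z_0)=\big\{z:\ |z-z_0|\le\lambda/r,\ \big||z-v|^2-|z_0-v|^2\big|\le\lambda\big\}.
$$
The relation $z\in B(z_0)$ is symmetric, and by \eqref{eq:diff} it implies $\br w_z\approx\br w_{z_0}$. In polar coordinates about $v$ one finds $|B(z_0)|\gtrsim\lambda/(r\beta(z_0))$.

\begin{lemma}\label{lem:box}
For all $z_0$,
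$$
\int_{B(z_0)}|\nabla_z u|^2dz\lesssim\lambda\iint(1+|w-w'|)\,\br w_{z_0}^{-23}\br{w'}_{z_0}^{-23}\,d\nu(w)\,d\nu(w').
$$
\end{lemma}

\proof Let $\Psi^j_{k,w}=T_k(S_wh_j)$. Expanding the left side of $\br{N_zS_wh_j,S_zh_k}=k\Psi^j_{k,w}(z)$ gives
$$
(|z-w|^2+j-k)\Psi^j_{k,w}=\sqrt{j+1}\,(z-w)\Psi^{j+1}_{k,w}+\sqrt j\,\overline{(z-w)}\,\Psi^{j-1}_{k,w}.
$$
Therefore
\begin{multline*}
(i+s_w(z_0))\Psi^j_{k,w}=\Big(i+s_w(z_0)-s_w(z)+\frac{k-n-j}\lambda\Big)\Psi^j_{k,w}\\
+\sqrt{j+1}\,\frac{z-w}\lambda\Psi^{j+1}_{k,w}+\sqrt j\,\frac{\overline{z-w}}\lambda\Psi^{j-1}_{k,w}.
\end{multline*}
Each coefficient on the right is a sum of boundedly many products $P_k(z)Q(w)$ such that
\begin{equation}\label{eq:P}
|P_k|+|\nabla P_k|\lesssim_j1\quad\text{and}\quad|P_n-P_{n+1}|\lesssim_j\lambda^{-1}\qquad\text{on }B(z_0),
\end{equation}
and $|Q(w)|\lesssim(1+|s_w(z_0)|)^{1/2}(1+|w-v|/r)$. Indeed, by \eqref{eq:diff} and $z-w=(z-z_0)+(z_0-w)$, it suffices to use constant multiples of the following pairs $(P_k,Q)$ and of their conjugates:
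\begin{gather*}
\Big(\frac{|z-v|^2-|z_0-v|^2}{\lambda\beta(z_0)},\,\beta(z_0)\Big),\qquad\Big(\frac{r(z-z_0)}\lambda,\,\frac{\overline{w-v}}r\Big),\\
\Big(\frac{z-z_0}\lambda,\,1\Big),\qquad\Big(1,\,\frac{z_0-w}\lambda\Big),\qquad\Big(\frac{k-n-j}\lambda,\,1\Big),\qquad(1,1).
\end{gather*}

Divide by $i+s_w(z_0)$, iterate $23$ times starting from $j=0$, and insert the result in \eqref{eq:loc}. The Gaussian there absorbs all powers of $1+|w-v|/r$. We obtain
$$
T_k(e^{-\tau N_v}f)=\sum_\iota P_{\iota,k}\,T_kg_\iota,\qquad g_\iota=\int b_\iota(w)S_wh_{j_\iota}\,dw,\qquad |b_\iota(w)|^2\lesssim\br w_{z_0}^{-23}|T_0f(w)|^2 .
$$
The sum has boundedly many terms, $j_\iota\le23$, the $g_\iota$ do not depend on $k$, and the $P_{\iota,k}$ satisfy \eqref{eq:P}. By the product rule, $|\nabla_z u|$ is bounded on $B(z_0)$ by a sum, over the pairs $(g_\iota,g_{\iota'})$, of the three kinds of terms in Lemma~\ref{lem:bil}. That lemma and \eqref{eq:synth} finish the proof. \pbox

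\begin{proposition}\label{prop:energy}
With the convention that $|\nabla_z u|^2/u=0$ where $u=0$,
$$
\int m_7^{q-2}\Big(1+\frac{m_{21}}u\Big)d\ee\lesssim\int m^q .
$$
\end{proposition}

\proof Put
$$
\Pi(r,v,z)=\iint\frac{1+|w-w'|}r\,\br w_z^{-20}\br{w'}_z^{-20}d\nu(w)\,d\nu(w').
$$
We first bound the left side by $C\int m_7^{q-2}\Pi\,d\mm$.

For fixed $r,v$ and any $H\ge0$ we have $\int H=\int\!\int_{B(z_0)}H(z)|B(z)|^{-1}dz\,dz_0$. On $B(z_0)$ the function $m_7$ is essentially constant, and $W/|B(z)|\lesssim(r/\lambda)\br w_{z_0}^3$ for every $w$. So Lemma~\ref{lem:box} gives the bound for $\int m_7^{q-2}d\ee$.

For the other term let $g=e^{-\tau N_v}f$. We have $U[g](z+h)=U[S_{-h}g](z)$, and this is unchanged when $S_{-h}$ is multiplied by a unimodular scalar. Differentiating in $h$ gives, for every $w'$,
$$
|\nabla_z u|^2/u\lesssim U[(a-w')g]+U[(a-w')^*g].
$$
Now $(a-w')S_wh_0=(w-w')S_wh_0$ and $(a-w')^*S_wh_0=\overline{(w-w')}S_wh_0+S_wh_1$. By \eqref{eq:loc}, \eqref{eq:synth}, \eqref{eq:conv} and \eqref{eq:tube},
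$$
\int_{\D(z_0,1)}\frac{|\nabla_z u|^2}u\,dz\lesssim\int(1+|w-w'|)^2\br w_{z_0}^{-23}d\nu(w).
$$
Integrate this against $\br{w'}_{z_0}^{-21}d\nu(w')$, and use $W\lesssim\br w_{z_0}^2$ and $1+|w-w'|\lesssim r\br w_{z_0}\br{w'}_{z_0}$. All weights are essentially constant on unit discs, so integration in $z_0$ gives the bound for the second term.

It remains to show that $\iint m_7^{q-2}\Pi\,r^{-3}dr\,dv\lesssim m(z)^q$ for each $z$. Let $d\nu_z=(1+|s_w(z)|)^{-7}d\nu$, which has total mass at most $m(z)$. Let $\Delta(w,w')$ be the closed disc with centre $w$ and radius $\delta=|w-w'|$. Each $w''\in\Delta(w,w')$ satisfies $1+|w''-v|/r\le2\br w_z\br{w'}_z$. Hence
$$
m_7\gtrsim(\br w_z\br{w'}_z)^{-7}\,\nu_z(\Delta(w,w')).
$$
Since $-1<q-2<0$, it follows that
$$
m_7^{q-2}\Pi\lesssim\iint\frac{1+\delta}r\Big(1+\frac{|w-v|}r\Big)^{-6}\Big(1+\frac{|w'-v|}r\Big)^{-6}\nu_z(\Delta(w,w'))^{q-2}d\nu_z(w)\,d\nu_z(w').
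$$
The integral of the first three factors against $r^{-3}dr\,dv$ is $\lesssim\int_1^\infty(1+\delta)(r+\delta)^{-2}dr=1$. Finally $\nu_z\{w':\nu_z(\Delta(w,w'))\le t\}\le t$ for all $t$, so
$$
\int\nu_z(\Delta(w,w'))^{q-2}d\nu_z(w')\le\frac{m(z)^{q-1}}{q-1}.
$$
Integration in $w$ completes the proof. \pbox

\subsection{Oscillation Is Controlled by Energy}

Let $R\ge1$. Fix a smooth radial probability density $\chi$, supported in $\D(0,4)$ and positive on $\D(0,3)$. Put
$$
\chi_\tau(h)=\frac1{R^2\tau}\chi\Big(\frac h{R\sqrt\tau}\Big),\qquad \sigma_t(\tau)=s(\tau+it\tau),\qquad\psi_\tau=\int_0^1\chi_\tau*\phi_{\sigma_t(\tau)}\,dt .
$$
The function $\sigma_t(\tau)$ is smooth on $[0,1]^2$ and comparable to $\tau$. Define a fine and a coarse average of $\varrho$ by
$$
\varrho_\sharp=\varrho*\psi_{\ln(1+\lambda^{-2})},\qquad\varrho_\flat=\varrho*\psi_{\ln2}.
$$
Since $1/3\le\sigma_t(\ln2)\le1$, \eqref{eq:slow} and \eqref{eq:mrho} give
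\begin{equation}\label{eq:flat}
R^{-2}\int_{\D(y,R)}\varrho\lesssim\varrho_\flat(y)\lesssim R^8\int(1+|s_w(y)|)^{-4}d\nu(w)\le R^8m(y).
\end{equation}

We say that a triple $(r,v,z)$ \emph{sees} $y$ if $z=\Rot_{v,\theta}y'$ with $0\le\theta\le\tau$ and $|y'-y|\le4R/r$. In that case \eqref{eq:diff} gives $|s_w(y')-s_w(z)|\le2\beta(z)|w-v|/r$. By \eqref{eq:slow},
\begin{equation}\label{eq:sees}
\br w_y\lesssim R^2\br w_z^2\quad\text{for all }w,\qquad\text{and so}\qquad m_7\le m_6\lesssim R^6m(y).
\end{equation}

\begin{proposition}\label{prop:osc}
Let $|E|<\infty$, and let $\mathcal T$ be a measurable set that contains every triple seeing a point of $E$. Then
$$
\Big|\int_E(\varrho_\flat-\varrho_\sharp)\Big|\lesssim R^{3/2}|E|^{1/2}\,\ee(\mathcal T)^{1/2}.
$$
\end{proposition}

\proof Differentiation gives
$$
\tau\partial_\tau\psi_\tau=\int_0^1\operatorname{div}(K_{\tau,t}*\phi_{\sigma_t(\tau)})\,dt,\qquad K_{\tau,t}(h)=-\tfrac12h\chi_\tau(h)+\tfrac14\tau\sigma_t'(\tau)\nabla\chi_\tau(h).
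$$
The fields $h\chi_\tau$ and $\tau\nabla\chi_\tau$ are odd and supported in $\D(0,4R/r)$. Their Fourier transforms are $O\big(\frac Rr\min(1,R|\xi|/r)\big)$.

By \eqref{eq:heat} and \eqref{eq:rot}, $\varrho*\phi_{\sigma_t(\tau)}(z)=\pi^{-1}(1-e^{-2\tau})\int u(r,v,\Rot_{v,t\tau}z)\,dv$. Insert this, integrate in $\tau$, and move the convolution and the rotation onto $\mathbf 1_E$. Identifying vectors with complex numbers, we get
$$
\Big|\int_E(\varrho_\flat-\varrho_\sharp)\Big|\lesssim\int|b|\,|\nabla_z u|\,d\mm,\qquad b(r,v,z)=\int_0^1e^{it\tau}(K_{\tau,t}*\mathbf 1_E)(\Rot_{v,-t\tau}z)\,dt .
$$
The function $b$ vanishes outside $\mathcal T$. By the Cauchy--Schwarz inequality, it suffices to prove $\int W^{-1}r^2|b|^2d\mm\lesssim R^3|E|$.

Fix $r$ and $z-v=\rho e^{i\omega}$. As a function of $z$, $b$ is a sum of two Fourier multipliers applied to $\mathbf 1_E$. Each symbol has modulus
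$$
\lesssim\frac Rr\min\Big(1,\frac{R|\xi|}r\Big)\Big|\int_0^1\kappa(t)\,e^{ix\cos(\omega-\arg\xi-t\tau)}dt\Big|,\qquad x=\rho|\xi|,\quad\|\kappa\|_{C^1}\lesssim1 .
$$
Expand the exponential in Bessel functions $J_j(x)$. By Parseval's identity, the mean square in $\omega$ of the last factor is
$$
\lesssim\sum_{j\in\mathbb Z}\frac{J_j(x)^2}{1+j^2\tau^2}\lesssim\frac1{\tau x}.
$$
Here we used $J_j(x)^2\lesssim1/x$ for $|j|\le x/2$, and $\sum J_j(x)^2=1$ for the other terms. Since $\int_0^\infty W^{-1}d\rho\lesssim r$, we arrive at
$$
\int W^{-1}r^2|b|^2d\mm\lesssim R^2\int|\widehat{\mathbf 1_E}(\xi)|^2\int_0^\infty\frac r{|\xi|}\min\Big(1,\frac{R|\xi|}r\Big)^2\frac{dr}r\,d\xi\lesssim R^3|E|.
$$
\pbox

\begin{corollary}\label{cor:rev}
$\|\varrho\|_q\lesssim\|m\|_q$.
\end{corollary}

\proof Take $R=1$. By \eqref{eq:bern}, $\varrho\lesssim\varrho*\phi_s\lesssim\varrho_\sharp*\phi_{2s}$ with $s\approx\lambda^{-2}$, so it suffices to bound $\|\varrho_\sharp\|_q$.

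Choose $C_1$ with $\varrho_\flat\le C_1m/2$, and let $E=\{\varrho_\sharp>C_1\Lambda,\ m\le\Lambda\}$ for $\Lambda>0$. Proposition~\ref{prop:osc} and \eqref{eq:sees} give $\Lambda^2|E|\lesssim\ee\{m_7\le C\Lambda\}$. Thus
$$
|\{\varrho_\sharp>C_1\Lambda\}|\le|\{m>\Lambda\}|+C\Lambda^{-2}\,\ee\{m_7\le C\Lambda\}.
$$
Integrate against $\Lambda^{q-1}d\Lambda$ and apply Proposition~\ref{prop:energy}. \pbox

\section{Uniform Lower Sampling Bounds}

This section proves Theorem~\ref{thm:main}. We note first what the theorem says about the true polyanalytic Bargmann spaces $\mathcal F^n_p(\C)$ of \cite{JS}. Their elements $G$ satisfy $|G(z)|e^{-\pi|z|^2/2}=|V_{h_n}f(\bar z)|$ for some $f\in M^p(\R)$, so the following is immediate.

\begin{corollary}
Let $2<p<4$ and let $\Omega$ be $(\gamma,R)$-dense. For all $n$ and all $G\in\mathcal F^n_p(\C)$,
$$
\big\|Ge^{-\pi|\cdot|^2/2}\big\|_{L^p(\C)}\le\exp\Big[\Big(\frac{2+R}\gamma\Big)^A\Big]\,\big\|Ge^{-\pi|\cdot|^2/2}\big\|_{L^p(\Omega)}.
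$$
\end{corollary}

Let $R\ge1$ and $L\ge L_0R$, where $L_0$ is a large constant. For a dyadic number $\Lambda$ put
$$
Y_\Lambda=\{\Lambda<m\le2\Lambda\},\qquad Z_\Lambda=\{|F|^2\le e^{-L^{100}}\Lambda\},\qquad O_\Lambda=\{m>L^{-14}\Lambda\}.
$$
For $w\in\C$ we define two sets, which also depend on $\Lambda$.
\begin{itemize}
\item $X_w$ consists of the points $z\in Z_\Lambda$ for which there is $\zeta=\tau+i\theta$ with $0<\tau\le1$ and $|\theta|\le\tau$ such that
$$
I=\{\Rot_{w,t}z:|t|\le\tau\}\subset O_\Lambda\qquad\text{and}\qquad|T_n(e^{-\zeta N_w}f)(z)|^2>e^{-L^{65}}\Lambda .
$$
\item $\mathcal N_w$ consists of the points $y\in Y_\Lambda\cap Z_\Lambda$ for which $Z_\Lambda\setminus X_w$ fills a proportion less than $L^{-28}$ of some disc $\D(y,t)$ with $0<t\le1$.
\end{itemize}
Write $\omega_w=(1+|s_w|)^{-3}$. The exceptional set $\mathcal X_\Lambda$ consists of the points $y\in Y_\Lambda\cap Z_\Lambda$ such that
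$$
M\varrho(y)>L\Lambda\qquad\text{or}\qquad\int\mathbf 1_{\mathcal N_w}(y)\,\omega_w(y)\,d\nu(w)\ge L^{-13}\Lambda .
$$

\begin{lemma}\label{lem:exc}
$\sum_\Lambda\Lambda^q|\mathcal X_\Lambda|\lesssim L^{-1}\int m^q$.
\end{lemma}

\proof Let $H=\ln_+(|F|^2/\Lambda)$. Fix $w$ and a circle centred at $w$, and let $H^*$ be the maximal function of $H$ on this circle. The quantity $T_n(e^{-\zeta N_w}f)(z)$ is a power series in $e^{-\zeta}$ with summable coefficients. By \eqref{eq:rot}, its modulus at $\zeta=it$ is $|F(\Rot_{w,t}z)|$. Hence its log-modulus is at most the Poisson integral of $\ln|F(\Rot_{w,t}z)|$.

Let $z\in X_w$, with $\zeta$ and $I$ as in the definition. The Poisson kernel at $e^{-\zeta}$ is $\gtrsim1/\tau$ for $|t|\le\tau$, and the Poisson integral of $H$ there is $\lesssim H^*(z)$. So
$$
-L^{65}\le CH^*(z)-cL^{100}\,|Z_\Lambda\cap I|/|I| .
$$
If $H^*(z)\le L^{28}$, then $|Z_\Lambda\cap I|\lesssim L^{-35}|I|$. Cover these points $z$ by such arcs $I\subset O_\Lambda$ with bounded overlap, and use the weak type inequality for the set $\{H^*>L^{28}\}$. Since $\omega_w$ is constant on the circle, integration over all circles gives
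\begin{equation}\label{eq:Xw}
\int_{X_w}\omega_w\lesssim L^{-28}\int(\mathbf 1_{O_\Lambda}+H)\,\omega_w .
\end{equation}

By Besicovitch's theorem, $\mathcal N_w$ is covered with bounded overlap by discs as in its definition. These discs lie in $O_\Lambda$, and $\omega_w$ is essentially constant on each of them. Therefore $\int_{\mathcal N_w\setminus X_w}\omega_w\lesssim L^{-28}\int_{O_\Lambda}\omega_w$, and \eqref{eq:Xw} holds with $\mathcal N_w$ in place of $X_w$.

Integrate against $d\nu(w)$ and apply Chebyshev's inequality:
$$
|\mathcal X_\Lambda|\lesssim|\{M\varrho>L\Lambda\}|+L^{-15}\Lambda^{-1}\int(\mathbf 1_{O_\Lambda}+H)\,m .
$$
Summing in $\Lambda$, we get
$$
\sum_\Lambda\Lambda^q|\mathcal X_\Lambda|\lesssim L^{-q}\int(M\varrho)^q+L^{-1}\int m^q+L^{-15}\int m\,\varrho^{q-1}.
$$
The maximal theorem, H\"older's inequality and Corollary~\ref{cor:rev} conclude the proof. \pbox

Call a triple $(r,v,z)$ \emph{heavy} at level $\Lambda$ if the set $\Sigma=\{w:\br w_z\le L\}$ satisfies $\nu(\Sigma)>\Lambda/L$. Otherwise call it \emph{light}.

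\begin{lemma}\label{lem:heavy}
Let $y\in(Y_\Lambda\cap Z_\Lambda)\setminus\mathcal X_\Lambda$.
\begin{enumerate}
\item[(i)] Every heavy triple that sees $y$ satisfies $u(r,v,z)\le e^{-L}\Lambda$.
\item[(ii)] If $(\lambda,y,y)$ is heavy, then $\varrho_\sharp(y)\le\Lambda/L$.
\item[(iii)] If $(\lambda,y,y)$ is light, then $\varrho_\flat(y)\lesssim R^8\Lambda/L$.
\end{enumerate}
\end{lemma}

\proof Replacing $f$ by $S_{-y}f$, we may assume $y=0$. Let $(r,v,z)$ be heavy and see $0$, and let $\zeta=\tau+i\theta$ with $|\theta|\le\tau$. We claim that
\begin{equation}\label{eq:claim}
U[e^{-\zeta N_{v'}}f](y')\le e^{-L}\Lambda\qquad\text{whenever }|y'|\le L/r,\ |v'-v|\le Lr .
\end{equation}

By \eqref{eq:sees}, $\br w_0\le L^4$ on $\Sigma$, so $\int_\Sigma\omega_w(0)\,d\nu(w)>L^{-13}\Lambda$. As $0\notin\mathcal X_\Lambda$, we can fix $w\in\Sigma$ with $0\notin\mathcal N_w$. Note that $|w|\lesssim L^2\lambda$.

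Let $|y'|\le1/r$ and $w'\in\Sigma$. Then $|s_{w'}(y')|\lesssim L^4$ and $|w-w'|\le2Lr$. By \eqref{eq:diff} with $w$ as the centre, $s_{w'}$ changes by $O(L^3)$ along the arc $\{\Rot_{w,t}y':|t|\le\tau\}$. Hence $m\gtrsim L^{-13}\Lambda$ on this arc, and the arc lies in $O_\Lambda$. The definitions of $X_w$ and $\mathcal N_w$ now show that
\begin{equation}\label{eq:small}
|T_n(e^{-\zeta N_w}f)(y')|^2\le e^{-L^{65}}\Lambda\quad\text{on a proportion at least }L^{-28}\text{ of }\D(0,1/r).
\end{equation}

Substituting $h=y'-x$ in \eqref{eq:mehler} gives
\begin{equation}\label{eq:Phi}
T_n(e^{-\zeta N_{v'}}f)(y')=e^{-\alpha|y'|^2+v'\bar y'-\bar v'y'}\,\Phi\big((\alpha+\tfrac12)y'-(v'-w),\ (\alpha-\tfrac12)\bar y'+\overline{(v'-w)}\big),
\end{equation}
where
$$
\Phi(t_1,t_2)=\frac1{\pi(1-e^{-\zeta})}\int e^{-\alpha|x|^2+(t_1-w)\bar x+(t_2+\bar w)x}F(x)\,dx .
$$
We have $\Re\alpha\approx|\alpha\pm\frac12|\approx|1-e^{-\zeta}|^{-1}\approx r^2$. So $\Phi$ is entire, and $M\varrho(0)\le L\Lambda$ gives $|\Phi(t)|\lesssim e^{C|t|^2/r^2}(L\Lambda)^{1/2}$. Apply Lemma~\ref{lem:remez} to a suitable multiple of
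$$
(x_1,x_2)\mapsto\Phi\big((\alpha+\tfrac12)(x_1+ix_2)/r,\ (\alpha-\tfrac12)(x_1-ix_2)/r\big),
$$
with $\vartheta=L^{-28}$, $D=CL^2$ and $d=\lceil L^{63}\rceil$. The smallness hypothesis is \eqref{eq:small}. We obtain
$$
|\Phi(t)|\le e^{-L^2}\Lambda^{1/2}\qquad\text{for }|t|\le L^2r .
$$
For $y',v'$ as in \eqref{eq:claim}, the argument of $\Phi$ in \eqref{eq:Phi} is $O(Lr)$. This bounds the $T_n$ component in \eqref{eq:claim}. For the other component use $\lambda T_{n+1}=(\partial_{\bar y'}-y'/2)T_n$. By Cauchy's estimate, and since $|v'|\lesssim L^2\lambda$ and $r\le\lambda$, this operator costs a factor $O(L^2\lambda)$. Thus \eqref{eq:claim} holds.

Part (i) follows from \eqref{eq:claim} with $v'=v$, and \eqref{eq:rot}.

For (ii), apply \eqref{eq:claim} to $(\lambda,0,0)$ with $v'=y'$ and $\theta=0$. By \eqref{eq:rot}, $\varrho\le e^{2-L}\Lambda$ on $\D(0,L/\lambda)$. Outside this disc the kernel defining $\varrho_\sharp$ is $\lesssim\lambda^2e^{-c\lambda^2|h|^2}$, so it contributes $O(e^{-cL^2}M\varrho(0))$. This gives (ii).

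For (iii), the triple $(\lambda,0,0)$ has $\br w_0\approx1+|s_w(0)|$. Hence
$$
\int(1+|s_w(0)|)^{-4}d\nu(w)\le\nu(\Sigma)+Cm(0)/L\lesssim\Lambda/L,
$$
and \eqref{eq:flat} applies. \pbox

We can now prove Theorem~\ref{thm:main} in the following form.

\begin{theorem}\label{thm:precise}
Let $2<p<4$. There is $C=C(p)$ such that, for all $n\ge0$, $0<\gamma\le1$ and $R>0$,
$$
C_p(n,\gamma,R)\le\exp\Big[\Big(\frac{C(1+R)^{14}}\gamma\Big)^{400/(4-p)}\Big].
$$
\end{theorem}

\proof If $R<1$, every $(\gamma,R)$-dense set is $(\gamma/4,2)$-dense, so we may assume $R\ge1$. Let $\Omega$ be $(\gamma,R)$-dense. By \eqref{eq:flat}, \eqref{eq:slow} and \eqref{eq:mq},
\begin{equation}\label{eq:lower}
\int_\Omega m^{q-1}\varrho_\flat\gtrsim R^{-2}\int\varrho(x)\int_{\Omega\cap\D(x,R)}m(y)^{q-1}dy\,dx\gtrsim\gamma R^{-6}\int m^q .
\end{equation}
To bound the left side from above, let $E_\Lambda$ be the set of $y\in(Y_\Lambda\cap Z_\Lambda)\setminus\mathcal X_\Lambda$ for which $(\lambda,y,y)$ is heavy.

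A point of $\Omega\cap Y_\Lambda$ outside $E_\Lambda$ lies outside $Z_\Lambda$, or lies in $\mathcal X_\Lambda$, or falls under Lemma~\ref{lem:heavy}(iii). By \eqref{eq:flat} and Lemma~\ref{lem:exc}, the total contribution of all these points is
\begin{equation}\label{eq:rest}
\lesssim R^8e^{qL^{100}}\int_\Omega|F|^p+R^8L^{-1}\int m^q .
\end{equation}

Next consider a triple that sees a point of $E_\Lambda$. If it is light, then $m_7\le\Lambda/L+m_6/L\lesssim R^6\Lambda/L$ by \eqref{eq:sees}. If it is heavy, then $m_{21}\ge L^{-22}\Lambda$, and Lemma~\ref{lem:heavy}(i) applies. So the triple belongs to
$$
\mathcal T_\Lambda=\{m_7\le CR^6\Lambda/L\}\cup\{m_7\le CR^6\Lambda,\ u\le e^{-L}L^{22}m_{21}\}.
$$
Summing geometric series, which uses $q<2$, and applying Proposition~\ref{prop:energy}, we find
$$
\sum_\Lambda\Lambda^{q-2}\ee(\mathcal T_\Lambda)\lesssim\Big(\frac{R^6}L\Big)^{2-q}\int m_7^{q-2}\Big(1+\frac{m_{21}}u\Big)d\ee\lesssim\Big(\frac{R^6}L\Big)^{2-q}\int m^q .
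$$
Also $\sum\Lambda^q|E_\Lambda|\le\int m^q$. Lemma~\ref{lem:heavy}(ii), Proposition~\ref{prop:osc} and the Cauchy--Schwarz inequality therefore give
\begin{align*}
\sum_\Lambda\Lambda^{q-1}\int_{E_\Lambda}\varrho_\flat&\lesssim L^{-1}\sum_\Lambda\Lambda^q|E_\Lambda|+R^{3/2}\Big(\sum_\Lambda\Lambda^q|E_\Lambda|\Big)^{1/2}\Big(\sum_\Lambda\Lambda^{q-2}\ee(\mathcal T_\Lambda)\Big)^{1/2}\\
&\lesssim R^8L^{-(2-q)/2}\int m^q .
\end{align*}
Together with \eqref{eq:lower} and \eqref{eq:rest}, this yields
$$
\gamma R^{-14}\int m^q\lesssim L^{-(2-q)/2}\int m^q+e^{qL^{100}}\int_\Omega|F|^p .
$$
Take $L=(CR^{14}/\gamma)^{4/(4-p)}$ with $C$ large, and absorb the first term on the right. By Corollary~\ref{cor:rev},
$$
\int_\C|F|^p\lesssim\int m^q\lesssim\gamma^{-1}R^{14}e^{pL^{100}/2}\int_\Omega|F|^p .
$$
Hence $\|F\|_p\le e^{L^{100}}\|F\|_{L^p(\Omega)}$ when $C$ is large enough. \pbox

\section{The Remaining Exponents}

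We now prove the three parts of Theorem~\ref{thm:other}.

\subsection{Focusing for $p>4$}

Take $f=h_n$, so that $T_nf(z)=\ell_n(|z|^2)$, and let $\Omega=\{|z|^2\ge(1-\gamma)R^2\}$. This set is $(\gamma,R)$-dense. Since $\ell_n(0)=1$ and $|\ell_n'|\le n+1/2$, we have $\|T_nf\|_p^p\gtrsim1/n$ for $n\ge1$. For $p>4$, integrating \eqref{eq:AW} gives $\|T_nf\|_{L^p(\Omega)}^p\lesssim_{\gamma,R}n^{-p/4}$. This proves (i). \pbox

\subsection{A Kakeya Construction for $p<2$}

Fix a large number $B$ and put $\delta=B^{-1/2}$. We use the squeezed state $g=\int_\R e^{-\delta^2y^2}S_{iy}h_0\,dy$.

\emph{The limit $n\to\infty$.} Let $z=(\sqrt n+x)e^{i\theta}$. By \eqref{eq:packet} and Stirling's formula, $\sqrt{2\pi n}\,|T_nh_0(z)|^2\to e^{-2x^2}$, and with $w'=we^{-i\theta}$,
$$
\frac{T_n(S_wh_0)(z)}{T_nh_0(z)}=e^{\bar zw-|w|^2/2}\Big(1-\frac wz\Big)^n\longrightarrow e^{2xw'-w'^2/2-|w'|^2/2}.
$$
Evaluating the Gaussian integral in $y$, we obtain for each fixed $w$
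\begin{equation}\label{eq:limit}
\sqrt n\,|T_n(S_wg)(z)|^2\longrightarrow c_\delta\,\varphi_\sigma(x-x_w),\qquad x_w=\Re(we^{-i\theta}).
\end{equation}
Here $c_\delta>0$ depends only on $\delta$, and $\varphi_\sigma$ is the centred normal density of variance
$$
\sigma^2=\frac{\delta^4+(1+2\delta^2)\sin^2\theta}{4(\delta^2+\delta^4)}.
$$
By \eqref{eq:tube}, the left side of \eqref{eq:limit} is at most $C_{\delta,w,j}(1+|x|)^{-j}$ for every $j$.

\emph{The configuration.} For a large integer $l$ let $t_j=-B^2+j(B^2+B)/l$. Let $\mathcal A$ consist of the $2^l$ points
$$
w=(B+2)\sum_{j=1}^l\epsilon_j2^{l-j}(1-it_j),\qquad\epsilon_j\in\{0,1\}.
$$
With $t=\cot\theta$ we have $x_w=(B+2)\sin\theta\sum_j\epsilon_j2^{l-j}(t-t_j)$. Put
$$
H(\theta,x)=\sum_{w\in\mathcal A}\varphi_\sigma(x-x_w),\qquad \kappa=2^l\delta^{1-p/2}.
$$
As $p<2$, we always have $\int H^{p/2}dx\lesssim2^l\sigma^{1-p/2}$. If $|t|\ge B$, then $\sigma\approx\delta$. We distinguish three ranges of angles.

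(a) Suppose $t>B+1$. These angles have measure $\approx1/B$. The numbers $t-t_j$ are positive and decreasing, so distinct $x_w$ differ by at least $(B+2)|\sin\theta|(t-B)\ge1$. Hence $\int H^{p/2}dx\gtrsim\kappa$. The part of this integral at distance more than $\sqrt\delta$ from all $x_w$ is $O(e^{-c/\delta}\kappa)$.

(b) Suppose $B\le t\le B+1$ or $t\le-B^2$. These angles have measure $O(B^{-2})$, and $\int H^{p/2}dx\lesssim\kappa$.

(c) Suppose $-B^2<t<B$. Choose $j$ with $|t-t_j|\le(B^2+B)/l$, and let $\mu=2^{l-j}$. For fixed $t$, $\mu\to\infty$ as $l\to\infty$. Fixing $\epsilon_1,\dots,\epsilon_j$ confines $\mu$ of the points $x_w$ to an interval of length $O_B(\mu/l)$. Summing over the $2^j$ groups gives
$$
\int H^{p/2}dx\lesssim_B2^j\mu^{p/2}(1+\mu/l)^{1-p/2}=2^l(1/\mu+1/l)^{1-p/2}.
$$
By dominated convergence, we can fix $l$ so large that the angles in (c) contribute at most $B^{-2}\kappa$ to $\iint H^{p/2}dx\,d\theta$.

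\emph{Conclusion.} Let $\Omega_n$ be the plane with the points $(\sqrt n+x)e^{i\theta}$ removed for which $\theta$ is in range (a) and $\min_w|x-x_w|\le\sqrt\delta$. On each ray from the origin we remove intervals of length $2\sqrt\delta$ whose centres are $1$-separated. For large $n$, a disc of radius $R$ thus loses area $O(\sqrt\delta\,R(1+R))$. So $\Omega_n$ is $(\gamma,R)$-dense when $B$, and then $n$, is large.

Take $f=\sum_{w\in\mathcal A}\pm S_wg$ with independent random signs. Khintchine's inequality, \eqref{eq:limit} and dominated convergence give
$$
\liminf_{n\to\infty}\frac{\mathbb E\|T_nf\|_p^p}{\mathbb E\|T_nf\|_{L^p(\Omega_n)}^p}\gtrsim\frac{B^{-1}\kappa}{(B^{-1}e^{-c/\delta}+B^{-2})\kappa}\gtrsim B .
$$
Since $B$ is arbitrary, (ii) follows. \pbox

\subsection{Polynomial Bounds for All Exponents}

In this subsection constants may depend on $p_0$, $\gamma$ and $R$. Fix $p_0\in(2,4)$ and let $\delta=|1/p-1/p_0|$. It suffices to prove $C_p(n,\gamma,R)\lesssim(n+1)^{3\delta}$.

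Let $F=T_nf$ and $\omega(z)=e^{-|z-z_0|/K}$, where $K\ge\lambda$. Let $P$ be the orthogonal projection onto $T_n(L^2(\R))$. By \eqref{eq:packet}, its kernel has modulus $\pi^{-1}|\ell_n(|z-y|^2)|$. From $\|\ell_n\|_{L^2(0,\infty)}=1$ and \eqref{eq:AW} we get $\int|\ell_n(|h|^2)|\,|h|\,e^{|h|/K}dh\lesssim\lambda^2$. Since $PF=F$, it follows that
$$
\|\omega F-P(\omega F)\|_{p_0}\lesssim\lambda^2K^{-1}\|\omega F\|_{p_0}.
$$
Apply Theorem~\ref{thm:main} to $P(\omega F)$, and choose $K=C\lambda^2$ with $C$ large. Then
\begin{equation}\label{eq:weighted}
\|\omega F\|_{p_0}\lesssim\|\omega F\|_{L^{p_0}(\Omega)}.
\end{equation}
By \eqref{eq:bern} and Young's inequality, we also have
\begin{equation}\label{eq:nik}
\|\omega F\|_{p_2}\lesssim\lambda^{2/p_1-2/p_2}\|\omega F\|_{p_1},\qquad1\le p_1\le p_2\le\infty .
\end{equation}

If $p\ge p_0$, then \eqref{eq:nik}, \eqref{eq:weighted} and H\"older's inequality give
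$$
\|\omega F\|_p\lesssim(\lambda K)^{2\delta}\|\omega^{1/2}F\|_{L^p(\Omega)}.
$$
If $p<p_0$, bound the right side of \eqref{eq:weighted} by $\|\omega F\|_{L^p(\Omega)}^{p/p_0}\|\omega F\|_\infty^{1-p/p_0}$ and use \eqref{eq:nik}. This gives $\|\omega F\|_{p_0}\lesssim\lambda^{2\delta}\|\omega F\|_{L^p(\Omega)}$, and by H\"older's inequality
$$
\|\omega^2F\|_p\lesssim(\lambda K)^{2\delta}\|\omega F\|_{L^p(\Omega)}.
$$
In both cases, raise to the power $p$ and integrate in $z_0$. Since $(\lambda K)^{2\delta}\approx(n+1)^{3\delta}$, this proves (iii). \pbox

\end{document}
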